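\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\po}{\partial_\omega}
\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\tL}{\tilde L}
\newcommand{\D}{\mathsf D}
\newcommand{\N}{\mathsf N}
\newcommand{\U}{\mathsf U}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ep}{\varepsilon}

\title{Global Solutions and Sharp Stability for the Three-dimensional Viscous Non-resistive MHD System with a Strong Field of Arbitrary Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

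\begin{document}
\maketitle

\begin{abstract}
We study large perturbations of a constant magnetic field $m\omega$ for the incompressible, viscous and non-resistive MHD system on $\T^3$. Jiang--Jiang and Zhao constructed global solutions for large $m$ when $\omega$ is Diophantine and the data are frozen-in and very regular. We prove global existence for \emph{every} direction $\omega$, with velocity in any Sobolev space above $H^{1/2}$ and displacement in any Sobolev space above $H^{5/2}$. For Diophantine directions of exponent $\tau$, we reduce the required intensity from an exponential to a power of the size of the data, and we remove the frozen condition for perturbations in $H^s$, $s>\tau+1$. We also show that the constant field is asymptotically stable in some Sobolev space if and only if $\omega$ is Diophantine, and that for almost every $\omega$ it is asymptotically stable in $H^s$ if and only if $s>3$.
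\end{abstract}

\noindent\textbf{Keywords:} non-resistive MHD fluids; large perturbations; global well-posedness; resonances; Diophantine condition; optimal regularity.

\section{Introduction}

We consider a viscous, incompressible and perfectly conducting fluid in $\T^3=\mathbb R^3/\mathbb Z^3$. After normalizing the density and the permeability, we write the magnetic field as $M=m\omega+b$, where $\omega$ is a unit vector and $m>0$ is the intensity of the impressed field. With $\po=\omega\cdot\nabla$, the equations are
\begin{equation}\label{E}
\begin{cases}
v_t+v\cdot\nabla v-\mu\Delta v+\nabla p=m\po b+b\cdot\nabla b,\\
b_t+v\cdot\nabla b=m\po v+b\cdot\nabla v,\\
\dv v=\dv b=0.
\end{cases}
\end{equation}
Here $v$ is the velocity, $p$ the total pressure and $\mu>0$ the viscosity. The functions $v$, $b$, $p$ always have zero mean. Frequencies $k,l$ range over $2\pi\mathbb Z^3$. We call $\omega$ \emph{non-resonant} if $k\cdot\omega\ne0$ for all $k\neq0$, and \emph{Diophantine with exponent $\tau$} if
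\begin{equation}\label{dio}
|k\cdot\omega|\ge c_\omega|k|^{-\tau}\quad\text{for all }k\ne0\text{ and some }c_\omega>0.
\end{equation}
Necessarily $\tau\ge2$, and almost every $\omega$ satisfies \eqref{dio} for every $\tau>2$.

\subsection{Background and motivation}

The stabilizing effect of a strong field was established for ideal fluids in the whole space by Bardos--Sulem--Sulem \cite{BSS}; see \cite{JRZ} for recent work on the Cauchy problem. For \eqref{E} in the whole space, small solutions were constructed in Lagrangian coordinates in \cite{LXZ,AZ}, and Zhang \cite{Zhang} obtained large two-dimensional solutions under a strong field.

On the torus there is no dispersion, and the modes of $b$ with $k\cdot\omega=0$ are not damped. Pan--Zhou--Zhu \cite{PZZ} treated small perturbations of $e_3$ under a symmetry assumption; see also \cite{JXY}. Chen--Zhang--Zhou \cite{CZZ} used \eqref{dio} instead and proved asymptotic stability in $H^{4\tau+7}$. The regularity was lowered to $s>3\tau+3$ by Xie--Jiu--Liu \cite{XJL}, and to integers $s>2\tau+9/2$ by Bie--Fang--Zhou \cite{BFZ}, who also raised the problem of dropping \eqref{dio}.

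Large periodic solutions were found by Jiang--Jiang, first in two dimensions with a symmetry \cite{JJ1}, and then in three dimensions under \eqref{dio} with $\tau=3$ \cite{JJ2}. The closest result to ours is Zhao's refinement \cite{Zhao} of \cite{JJ2}. It requires \eqref{dio} with $\tau=3$, frozen-in data with displacement in $H^{13}$ and velocity in $H^{12}$, and an intensity which is exponentially large in the size of the data.

All these arguments on $\T^3$ control $\int_0^\infty\|\nabla v\|_{L^\infty}\dd t$ by means of a symmetry or of small-divisor bounds. Our starting point is that, in Lagrangian coordinates, this integral can be bounded one Fourier mode at a time, with no small divisor at all.

\subsection{Reformulation in Lagrangian coordinates}

Let $\zeta=y+\eta$ solve $\zeta_t=v(\zeta,t)$, starting from a volume-preserving diffeomorphism $\zeta^0=y+\eta^0$. Put $u=v\circ\zeta$, $q=p\circ\zeta$ and $\A=(\nabla\zeta)^{-\mathrm T}$, where $(\nabla\zeta)_{ij}=\partial_j\zeta_i$. We write $(\nabla_\A f)_i=\A_{ij}\partial_jf$, $\dv_\A W=\A_{ij}\partial_jW_i$ and $\Delta_\A=\dv_\A\nabla_\A$. Since $\det\nabla\zeta=1$, the matrix $\A$ is the cofactor matrix of $\nabla\zeta$, and $\partial_j\A_{ij}=0$. As in \cite{JJ2,Zhao}, assume the \emph{frozen condition}
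\begin{equation}\label{frozen}
M^0\circ\zeta^0=m\po\zeta^0.
\end{equation}
It persists in time, so $b\circ\zeta=h:=m\po\eta$, and \eqref{E} becomes
\begin{equation}\label{L}
\begin{cases}
\eta_t=u,\\
u_t+\nabla_\A q-\mu\Delta_\A u=m^2\po^2\eta,\\
\dv_\A u=0,\qquad(\eta,u)|_{t=0}=(\eta^0,u^0).
\end{cases}
\end{equation}
Note that $\dv_\A h=0$ as well.

Section \ref{s2} states the results. Theorems \ref{t1}, \ref{t2}, \ref{t3} and \ref{t4} are proved in Sections \ref{s3}, \ref{s4}, \ref{s5} and \ref{s6}, respectively.

\section{Main results}\label{s2}

\subsection{Notations}

Let $\langle k\rangle=(1+|k|^2)^{1/2}$. We denote the norm of $H^a$ by $\|\cdot\|_a$, and set
\[
\|f\|_{X^a}=\sum_k\langle k\rangle^a|\hat f(k)|.
\]
Then $X^0\subset L^\infty$, and $H^{a+r}\subset X^a$ for $r>3/2$. The Leray projector is $\PP$, and $\QQ=I-\PP$. The constants in $\lesssim$ may depend on $\mu$, on the regularity indices and, when \eqref{dio} is assumed, on $c_\omega$ and $\tau$. They do not depend on $m$ or on time.

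Fix $\sigma>3/2$. A pair $(\eta^0,u^0)\in H^{\sigma+1}\times H^{\sigma-1}$ is \emph{admissible} if it has zero mean, $\det(I+\nabla\eta^0)=1$ and $\dv_{\A^0}u^0=0$. The map $\zeta^0$ is then a covering of degree one, hence a $C^1$ diffeomorphism. Admissible data with $u^0\in H^\sigma$, and the solutions they generate, are called \emph{regular}. For a time interval $J$ we put
\begin{align*}
\mathcal I&=\|\eta^0\|_{\sigma+1}+\|(u^0,h^0)\|_{\sigma-1},\qquad \mathcal E_\sigma=\|(\nabla\eta,u,h)\|_\sigma^2,\\
\mathcal S(J)&=\sup_J\big(\|\eta\|_{\sigma+1}+\|(u,h)\|_{\sigma-1}\big)+\int_J\big(\|(u,h)\|_\sigma^2+\|\nabla u\|_{L^\infty}\big)\dd t.
\end{align*}

\subsection{Global existence for every direction}

\begin{thm}\label{t1}
Let $\omega$ be any unit vector, $\sigma>3/2$ and $R>0$. There are constants $m_0\ge1$ and $C$, depending only on $R,\sigma,\mu,\omega$, with the following property. For every $m\ge m_0$ and all admissible data with $\mathcal I\le R$, problem \eqref{L} has a global solution such that
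\begin{equation}\label{main}
\mathcal S([0,\infty))\le C,\qquad \|(u,h)(t)\|_0^2\le C(1+t)^{-1}.
\end{equation}
It is unique among solutions for which $\mathcal S$ is finite on bounded intervals. If the data are regular, then
\begin{equation}\label{main2}
\sup_{t\ge0}\mathcal E_\sigma(t)+\int_0^\infty\|(\nabla u,h)\|_\sigma^2\dd t\le C(1+\mathcal E_\sigma^0).
\end{equation}
If moreover \eqref{dio} holds, then for $0\le a\le\sigma$, with $C'$ depending also on $\mathcal E_\sigma^0$,
\begin{equation}\label{main3}
\|(u,h)(t)\|_a^2\le C'(1+t)^{-(\sigma-a)/(\tau+1)}.
\end{equation}
\end{thm}

\begin{rem}
The theorem includes rational directions and needs no symmetry. The value $\sigma=3/2$ corresponds to the scaling-critical space $H^{5/2}\times H^{1/2}$. In the setting $\sigma=12$, $\tau=3$ of \cite{Zhao}, \eqref{main3} gives $\|(u,h)\|_0^2\le C'(1+t)^{-3}$, in place of $(1+t)^{-2}$. On the other hand, our constants depend on $R$, whereas those in the lower-order inequalities of \cite{Zhao} do not depend on the data.
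\end{rem}

\subsection{Explicit intensity and convergence to the linear problem}

Let $\eta^L$ be the solution of
\begin{equation}\label{lin}
\eta^L_{tt}-\mu\Delta\eta^L_t-m^2\po^2\eta^L=0,\qquad(\eta^L,\eta^L_t)|_{t=0}=(\PP\eta^0,\PP u^0),
\end{equation}
and let $u^L=\eta^L_t$, $h^L=m\po\eta^L$. For $\theta\in(0,1]$ define
\[
\kappa=\sup_{k\ne0}\frac{|k|^{2-\theta}}{|k|^2+m|k\cdot\omega|},\qquad
\delta=\|\eta^0\|_{X^1}+\sum_{k\ne0}\frac{|k|\,|\hat u^0(k)|}{|k|^2+m|k\cdot\omega|}.
\]

\begin{thm}\label{t2}
There is $c=c(\mu,\sigma)>0$ such that the following holds. Let the data be regular, let $R\ge1$, and assume
\begin{equation}\label{cond}
\|\eta^0\|_{X^{1+\theta}}+\|(u^0,h^0)\|_{X^{\theta-1}}\le R,\qquad \kappa R^2+\delta R^4\le c.
\end{equation}
Then the solution is global, \eqref{main} and \eqref{main2} hold with $C$ depending on $R$ and $\mathcal I$, and
\begin{equation}\label{err}
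\|(u-u^L,h-h^L)\|_{L^\infty(\mathbb R_+;X^{-1})\cap L^2(\mathbb R_+;X^0)}+\|u-u^L\|_{L^1(\mathbb R_+;X^1)}\lesssim\delta R^3.
\end{equation}
One always has $\delta\lesssim\kappa R$. If $\omega$ is non-resonant, then $\kappa\to0$ as $m\to\infty$. Under \eqref{dio},
\begin{equation}\label{kd}
\kappa\lesssim m^{-\theta/(\tau+2)},\qquad\delta\lesssim m^{-1}\|(u^0,h^0)\|_s\quad\text{for }s>\tau+1.
\end{equation}
\end{thm}

\begin{rem}
For $\tau=3$ take $\theta=1$ and $s=5$. Then $m\ge C(1+\mathcal E_5^0)^5$ suffices, while \cite{Zhao} requires $m\gtrsim\mathcal E_{12}^0e^{c\Psi}$ with $\Psi\ge\mathcal E_3^0\mathcal E_6^0$. We do not claim that the exponent $5$ is optimal. The rate $m^{-1}$ given by \eqref{err} and \eqref{kd} agrees with that of \cite{Zhao}. It needs less regularity, but is measured in weaker norms.
\end{rem}

\subsection{General magnetic data and sharp stability}

We now drop the frozen condition.

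\begin{thm}\label{t3}
Assume \eqref{dio} and let $s>\tau+1$. There are positive constants $C_0,\gamma,\ep$ such that the following holds. Let $v^0,b^0\in H^s$ be divergence-free with zero mean, and suppose that
\begin{equation}\label{cond3}
m\ge C_0(1+\|v^0\|_1+\|b^0\|_s)^\gamma\qquad\text{or}\qquad\|v^0\|_1+(1+m^{-1})\|b^0\|_s\le\ep.
\end{equation}
Then \eqref{E} has a unique global solution in $C([0,\infty);H^s)$, and
\begin{gather*}
\sup_{t\ge0}\|(v,b)\|_s^2+\int_0^\infty\|\nabla v\|_s^2\dd t\le C\|(v^0,b^0)\|_s^2,\\
\|(v,b)(t)\|_a^2\le C'(1+t)^{-(s-a)/(\tau+1)}\qquad(0\le a\le s).
\end{gather*}
Here $C$ depends on the data only through $\|v^0\|_1+\|b^0\|_s$, and $C'$ depends on $\|(v^0,b^0)\|_s$ and on a lower bound for $m$.
\end{thm}

We say that $m\omega$ is \emph{asymptotically stable in $H^s$} if all smooth, divergence-free, mean-zero data which are small enough in $H^s$ generate global solutions of \eqref{E} with $\|(v,b)(t)\|_0\to0$.

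\begin{thm}\label{t4}
Let $m>0$.
\begin{enumerate}
\item[(1)] The field $m\omega$ is asymptotically stable in $H^s$ for some $s$ if and only if $\omega$ is Diophantine.
\item[(2)] For almost every $\omega$, it is asymptotically stable in $H^s$ if and only if $s>3$.
\end{enumerate}
In each negative case there are smooth data $(0,b^0)$, arbitrarily small in $H^s$, for which $\|b(t)\|_0$ is bounded below by a positive constant throughout the lifespan of the solution.
\end{thm}

\begin{rem}
Theorem \ref{t4} shows that the frozen condition cannot be removed from Theorem \ref{t1} when $\omega$ is not Diophantine, because the decay in \eqref{main} would fail. We do not decide whether such solutions exist globally without decaying. For $\omega=e_3$ and data independent of $x_3$, that question contains the open problem of global regularity for the two-dimensional non-resistive system with large data.
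\end{rem}

We outline the proofs. A Fourier mode of \eqref{lin} may relax arbitrarily slowly, but the total distance it travels is bounded by its data, uniformly in $m$ and $\omega$. We exploit this with the $\ell^1$ spaces of Lei--Lin \cite{LL}, taking time norms before summing over frequencies as in Chemin--Lerner \cite{CL}. Sums of this kind were used in Eulerian variables in \cite{BFZ}. The pressure is handled at this level by a cancellation in the Piola transform. This gives global existence for small deformations.

For a resonant direction the deformation does not become small as $m\to\infty$. We filter out the Alfv\'en waves, following the approach to fast singular limits in \cite{Sch,BMN}. The frozen condition forces the averaged magnetic perturbation to vanish, so the averaged velocity solves a Navier--Stokes system in at most two variables. The large deformation it creates is removed by relabelling the particles.

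For Theorem \ref{t3} we show that the frozen condition is automatic in the limit, by a KAM iteration. That Diophantine fields can be straightened is classical and is recalled in \cite{BFZ}. The threshold $\tau+1$ in $L^2$-based norms is due to P\"oschel \cite{Po}. We need a volume-preserving version with control in $X^{1+\theta}$, and we prove it in Section \ref{s5}. Theorem \ref{t4} rests on the known principle that the topology of field lines obstructs relaxation; see \cite{EP}.

\section{Proof of Theorem \ref{t1}}\label{s3}

\subsection{Standard estimates}

\begin{lem}\label{std}
\begin{enumerate}
\item[(1)] For $(v^0,b^0)\in H^\sigma$, system \eqref{E} has a unique maximal solution $(v,b)\in C([0,T^*);H^\sigma)$ with $v\in L^2_{\rm loc}H^{\sigma+1}$. It satisfies
\begin{equation}\label{en}
\ddt\|(v,b)\|_\sigma^2+\mu\|\nabla v\|_\sigma^2\lesssim\big(\|\nabla v\|_{L^\infty}+\|b\|_{L^\infty}^2\big)\|(v,b)\|_\sigma^2,
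\end{equation}
and it can be continued as long as $\|(v,b)\|_\sigma$ stays bounded.
\item[(2)] Let $(v_i,b_i)$, $i=1,2$, be solutions with $v_i\in L^\infty L^2\cap L^2H^1\cap L^1W^{1,\infty}$ and $b_i\in L^\infty H^\sigma$. Their difference $(\tilde v,\tilde b)$ satisfies
\begin{equation}\label{diff}
\ddt\|(\tilde v,\tilde b)\|_0^2\lesssim\big(\|\nabla v_1\|_{L^\infty}+\|b_1\|_\sigma^2\big)\|(\tilde v,\tilde b)\|_0^2.
\end{equation}
\item[(3)] If $\det\nabla\zeta=1$ and $\|\zeta-y\|_{\sigma+1}\le K$, then $\|\zeta^{-1}-x\|_{\sigma+1}\le C(K)$, and composition with $\zeta^{\pm1}$ has norm at most $C(K)$ on $H^a$, $0\le a\le\sigma+1$. For the flow of $v$, the norm $\|\eta(t)\|_{\sigma+1}$ is bounded in terms of $\|\eta^0\|_{\sigma+1}$ and $\int_0^t\|v\|_{\sigma+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The terms containing $m$ cancel in all energy estimates. Bony's decomposition \cite[Chapter 2]{BCD} gives
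\[
|(v\cdot\nabla b,b)_{H^\sigma}|\lesssim\big(\|\nabla v\|_{L^\infty}\|b\|_\sigma+\|b\|_{L^\infty}\|\nabla v\|_\sigma\big)\|b\|_\sigma.
\]
The usual commutator and product estimates bound the other terms, and \eqref{en} follows. Since $H^\sigma\subset L^\infty$, the construction of \cite{FMRR} by frequency truncation applies on $\T^3$ and yields (1). In (2), the terms containing $\nabla b_1$ are at most $\|\nabla b_1\|_{L^3}\|\tilde v\|_{L^6}\|\tilde b\|_0$, and $\|\tilde v\|_{L^6}$ is absorbed by the viscosity. For composition and inversion see \cite{IKT}. The last assertion follows from the $H^{\sigma+1}$ estimate for the transport equation solved by $\zeta^{-1}$.
\end{proof}

Thus a regular solution of \eqref{L} exists on $[0,T^*)$. On compact subintervals it satisfies $\eta\in L^\infty H^{\sigma+1}$, $(u,h,q)\in L^\infty H^\sigma$ and $u\in L^2H^{\sigma+1}$.

\begin{lem}\label{decay}
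Assume \eqref{dio}. Let $(v,b)$ be a global solution with $\sup_t\|(v,b)\|_\sigma+\int_0^\infty\|b\|_{L^\infty}^2\dd t\le K$. Then
\[
\|(v,b)(t)\|_a^2\le C(1+t)^{-(\sigma-a)/(\tau+1)}\qquad(0\le a\le\sigma),
\]
where $C$ depends on $K$ and on a lower bound for $m$.
\end{lem}

\begin{proof}
We use a cross term, as in \cite{CZZ}. Let $\Gamma=(-\Delta)^{-1}\po b$. Writing the nonlinear terms of \eqref{E} in divergence form, we find
\[
\ddt\int v\cdot\Gamma\ge m\|\nabla\Gamma\|_0^2-C\big(\|\nabla v\|_0+\|b\|_{L^\infty}\|b\|_0\big)\|\nabla\Gamma\|_0-C(m+1)\|v\|_0^2.
\]
For small $\ep>0$, the functional $\mathcal L=\|(v,b)\|_0^2-\ep m^{-1}\int v\cdot\Gamma$ is therefore equivalent to $\|(v,b)\|_0^2$, and
\[
\mathcal L'+c\|(\nabla v,\nabla\Gamma)\|_0^2\le C\|b\|_{L^\infty}^2\mathcal L.
\]
By \eqref{dio}, $\|b\|_{-\tau-1}\lesssim\|\nabla\Gamma\|_0$. Interpolation with $H^\sigma$ gives $\|(\nabla v,\nabla\Gamma)\|_0^2\ge c\mathcal L^{1+(\tau+1)/\sigma}$. Integration proves the case $a=0$, and interpolation the others.
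\end{proof}

\subsection{Preliminary estimates}

Let $Y^a$ denote either of the scales $X^a$ and $H^{\sigma+a}$. On a given time interval, $\|f\|_{\tL^pY^a}$ is the $Y^a$ norm of the function with Fourier coefficients $\|\hat f(k,\cdot)\|_{L^p}$. By Minkowski's inequality it dominates $\|f\|_{L^pY^a}$ for $p\ge2$. Also $\tL^1X^a=L^1X^a$. We have
\begin{align}
\|fg\|_{Y^0}&\lesssim\|f\|_{X^0}\|g\|_{Y^0}+\|f\|_{Y^0}\|g\|_{X^0},\label{prod}\\
\|W\cdot\nabla f\|_{Y^{-1}}&\lesssim\|W\|_{X^{-1}}\|f\|_{Y^1}+\|W\|_{Y^{-1}}\|f\|_{X^1}\quad\text{if }\dv W=0.\label{null}
\end{align}
The first estimate follows from Young's inequality. For the second, $\hat W(l)\cdot(k-l)=\hat W(l)\cdot k$ gives
\begin{equation}\label{min}
|\hat W(l)\cdot(k-l)|\le|\hat W(l)|\min\{|k|,|k-l|\}\le2|\hat W(l)|\frac{\langle k\rangle\langle k-l\rangle}{\langle l\rangle},
\end{equation}
which reduces it to the first. Only the moduli of Fourier coefficients enter these proofs. Hence both estimates hold in the spaces $\tL^p$, with H\"older's rule for the time exponents.

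For a vector field $\xi$ define
\begin{gather*}
\D_Y(\xi)=\|\xi\|_{\tL^\infty Y^1},\qquad
\N_Y(\xi)=\|\xi_t\|_{\tL^1Y^1}+\|(\xi_t,m\po\xi)\|_{\tL^2Y^0},\\
\U_Y(\xi)=\|(\xi_t,m\po\xi)\|_{L^\infty Y^{-1}}.
\end{gather*}
We omit the subscript when $Y=X$, and the argument when $\xi=\eta$. For a regular solution these quantities are finite on compact subintervals of $[0,T^*)$. By dominated convergence, $\D$ and $\N$ depend continuously on the endpoints of the interval.

Put $\tA=\A-I$ and $G=\A^{\mathrm T}\A-I$. With the divergence of a matrix taken along its rows, \eqref{L} gives
\begin{equation}\label{Peq}
(\partial_t^2-\mu\Delta\partial_t-m^2\po^2)\PP\eta=\PP F,\qquad F=\dv(\mu\nabla u\,G-q\tA).
\end{equation}

\begin{lem}\label{nonlin}
There is $\ep_0>0$ such that a regular solution with $\D\le\ep_0$ on an interval satisfies, on that interval and for both scales $Y$,
\begin{gather}
\D_Y(\QQ\eta)\lesssim\D\D_Y,\qquad\N_Y(\QQ\eta)\lesssim\D\N_Y+\D_Y\N,\qquad\U_Y(\QQ\eta)\lesssim\D\U_Y+\D_Y\U,\label{Q}\\
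\|F\|_{\tL^1Y^{-1}}\lesssim(1+\N)(\D\N_Y+\D_Y\N),\label{F}\\
\|q-\Delta^{-1}\dv\dv(h\otimes h-u\otimes u)\|_{L^1X^0}\lesssim\D\N^2.\label{q}
\end{gather}
\end{lem}

\begin{proof}
The matrices $\tA$ and $G$ are polynomials in $\nabla\eta$ without constant term, so their $\tL^\infty Y^0$ norms are $\lesssim\D_Y$. Expanding $\det\nabla\zeta=1$ expresses $\dv\eta$ as a sum of quadratic and cubic terms in $\nabla\eta$. This gives the first estimate in \eqref{Q}. The second follows from \eqref{prod} and the identities
\[
\dv u=-\tA:\nabla u,\qquad\QQ u=-\QQ(\tA^{\mathrm T}u),\qquad\QQ h=-\QQ(\tA^{\mathrm T}h).
\]
If $\dv_\A W=0$, then $\tilde W=\A^{\mathrm T}W$ satisfies
\begin{equation}\label{piola}
\dv\tilde W=0,\qquad W=\tilde W+\tilde W\cdot\nabla\eta.
\end{equation}
For small $\D$, \eqref{null} gives first $\|\tilde W\|_{X^{-1}}\lesssim\|W\|_{X^{-1}}$, and then $\|\tilde W\|_{Y^{-1}}\lesssim\|W\|_{Y^{-1}}+\D_Y\|W\|_{X^{-1}}$. Since $\QQ W=\QQ(\tilde W\cdot\nabla\eta)$, the choices $W=u$ and $W=h$ prove the last estimate in \eqref{Q}.

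We turn to the pressure. In Eulerian variables, $\dv(b\otimes b-v\otimes v)=\nabla p+w$ with $\dv w=0$. Compose this identity with $\zeta$ and apply \eqref{piola} to $W=w\circ\zeta$. With $S=h\otimes h-u\otimes u$ we obtain
\begin{equation}\label{helm}
\tilde W+\nabla q=\dv S+\dv(S\tA-q\tA)-\tilde W\cdot\nabla\eta.
\end{equation}
The left side is a Helmholtz decomposition. The quantity $\Theta_Y=\|\tilde W\|_{\tL^1Y^{-1}}+\|q\|_{\tL^1Y^0}$ is finite, since $\tilde W\in L^\infty H^{\sigma-1}$. By \eqref{prod} and \eqref{null},
\[
\Theta_Y\lesssim\N\N_Y+\D_Y\N^2+\D\Theta_Y+\D_Y\Theta_X.
\]
Hence $\Theta_X\lesssim\N^2$, and then $\Theta_Y\lesssim\N\N_Y+\D_Y\N^2$. Now \eqref{F} follows from \eqref{prod}, and \eqref{q} follows by applying $\QQ$ to \eqref{helm}.
\end{proof}

\subsection{Linear estimate}

\begin{lem}\label{linear}
Let $\xi$ have zero mean and solve $\xi_{tt}-\mu\Delta\xi_t-m^2\po^2\xi=f$ on $[0,T]$. For both scales $Y$, and also for $Y^a=X^{a+\theta}$,
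\begin{equation}\label{l1}
\D_Y(\xi)+\N_Y(\xi)+\U_Y(\xi)\lesssim\|\xi(0)\|_{Y^1}+\|(\xi_t,m\po\xi)(0)\|_{Y^{-1}}+\|f\|_{\tL^1Y^{-1}}.
\end{equation}
If $f=f_1+\partial_tf_2$, then for each $k\neq0$,
\begin{equation}\label{l2}
\|\hat\xi(k,\cdot)\|_{L^\infty}\lesssim|\hat\xi(k,0)|+\frac{|\hat\xi_t(k,0)|+\|\hat f_1(k,\cdot)\|_{L^1}}{|k|^2+m|k\cdot\omega|}+\frac{\|\hat f_2(k,\cdot)\|_{L^\infty}}{|k|^2}.
\end{equation}
The constants depend only on $\mu$.
\end{lem}

\begin{proof}
Set $\alpha=\mu|k|^2$ and $\beta=m|k\cdot\omega|$. Let $g''+\alpha g'+\beta^2g=0$ with $g(0)=0$, $g'(0)=1$, and let $g_0=g'+\alpha g$. Then $g_0(0)=1$, $g_0'=-\beta^2g$ and
\[
\hat\xi=\hat\xi(0)g_0+\hat\xi_t(0)g+g*\hat f.
\]
We claim that, on $(0,\infty)$,
\begin{equation}\label{g}
\begin{gathered}
|g_0|+|g'|+(\alpha+\beta)|g|\lesssim1,\qquad\|(g',\beta g)\|_{L^2}\lesssim\alpha^{-1/2},\\
\|g'\|_{L^1}\lesssim\alpha^{-1},\qquad\beta^2\|g\|_{L^1}\lesssim1+\beta/\alpha.
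\end{gathered}
\end{equation}
If $\beta=0$, then $g'=e^{-\alpha t}$ and this is clear. Let $\beta>0$. The energy identities for $g$ and $g_0$ give $|g'|,\beta|g|,|g_0|\le1$ and $\|g'\|_{L^2}^2=1/(2\alpha)$. In particular $\alpha|g|\le2$. Testing the equation with $g$ gives $\beta\|g\|_{L^2}=\|g'\|_{L^2}$.

If $\beta\le\alpha/2$, then $g\ge0$ and $g'$ changes sign once. Thus $\|g'\|_{L^1}\le2\sup g\le4/\alpha$ and $\beta^2\|g\|_{L^1}=g_0(0)=1$. If $\beta>\alpha/2$, then $g=e^{-\alpha t/2}\nu^{-1}\sin\nu t$ with $\nu^2=\beta^2-\alpha^2/4$. Thus $|g'|\le(1+\alpha t/2)e^{-\alpha t/2}$ and $|g|\le\min\{t,\nu^{-1}\}e^{-\alpha t/2}$. We use the bound $t$ when $\beta\le\alpha$, and the bound $\nu^{-1}\le2/\beta$ when $\beta>\alpha$. This proves \eqref{g}.

By Young's inequality in time,
\begin{align*}
&\alpha\|\hat\xi\|_{L^\infty}+\|(\hat\xi_t,\beta\hat\xi)\|_{L^\infty}+\alpha^{1/2}\|(\hat\xi_t,\beta\hat\xi)\|_{L^2}+\alpha\|\hat\xi_t\|_{L^1}\\
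&\qquad\lesssim(\alpha+\beta)|\hat\xi(0)|+|\hat\xi_t(0)|+\|\hat f\|_{L^1}.
\end{align*}
Summation over $k$ gives \eqref{l1}. For \eqref{l2}, use \eqref{g} and $g*\partial_t\hat f_2=g'*\hat f_2-g\hat f_2(0)$.
\end{proof}

\subsection{Stability estimate for small deformations}

\begin{pro}\label{small}
There is $\ep_1=\ep_1(\mu,\sigma)\in(0,\ep_0/2]$ such that the following holds for all $m$, $\omega$, $T\le\infty$ and all regular data.
\begin{enumerate}
\item[(1)] If $\|\eta^0\|_{X^1}+\D(\eta^L)+\N(\eta^L)\le\ep_1$ on $[0,T)$, then $T^*\ge T$ and $\D+\N\le2\ep_1$ on $[0,T)$.
\item[(2)] If $T\le T^*$, and $\D\le2\ep_1$, $\N\le K$ on $[0,T)$, then $\mathcal S([0,T))\le C(K,\mathcal I)$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) As long as $\D\le\ep_0$, \eqref{Peq}--\eqref{F} and \eqref{l1} give
\[
\D+\N\le\ep_1+C\D(\D+\N+\N^2).
\]
By continuity, $\D+\N\le2\ep_1$ on $[0,\min\{T,T^*\})$. Moreover
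\begin{equation}\label{BKM}
\int\big(\|\nabla v\|_{L^\infty}+\|b\|_{L^\infty}^2\big)\dd t\lesssim\N+\N^2\qquad\text{whenever }\D\le\ep_0,
\end{equation}
so $T^*\ge T$ by Lemma \ref{std}(1).

(2) Cut a compact subinterval into consecutive pieces $J_i$ on which $\N=\ep_1$, except that $\N\le\ep_1$ on the last one. Minkowski's inequality gives $\sum_i\|f\|_{\tL^2(J_i;X^0)}^2\le\|f\|_{\tL^2X^0}^2$. Hence the number of pieces is at most $C(1+K^2)$.

Take $Y^a=H^{\sigma+a}$, and let $t_i$ be the left endpoint of $J_i$. On $J_i$, Lemma \ref{nonlin} and \eqref{l1} give
\[
\D_Y+\N_Y+\U_Y(\PP\eta)\lesssim\|\PP\eta(t_i)\|_{\sigma+1}+\|\PP(u,h)(t_i)\|_{\sigma-1}+\ep_1(\D_Y+\N_Y).
\]
The last term is absorbed, and the left side bounds the data at $t_{i+1}$. By iteration, $\D_Y+\N_Y+\U_Y(\PP\eta)\le C(K)\mathcal I$ on the whole interval. Finally, \eqref{Q} gives $\U\lesssim\U(\PP\eta)\lesssim\U_Y(\PP\eta)$ and $\U_Y\lesssim\U_Y(\PP\eta)+\D_Y\U$. Since $\mathcal S\lesssim\D_Y+\U_Y+\N_Y^2+\N$, the proof is complete.
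\end{proof}

\subsection{Large perturbations}

Let $m_n\to\infty$, and consider regular data with $\mathcal I\le R$. We shall prove that, along a subsequence, the solutions are global and $\mathcal S([0,\infty))$ is bounded. By contradiction, this yields $m_0$ and the first bound in \eqref{main} for all regular data. We pass to subsequences without comment, and fix $\sigma'\in(3/2,\sigma)$.

\medskip\noindent\emph{Step 1. Relabelling.}
Suppose that, at some times $t_n$, the fields $\eta_n(t_n)$ are bounded in $H^{\sigma+1}$ and $h_n(t_n)$ in $L^2$. Then $\eta_n(t_n)\to\phi$ in $H^{\sigma'+1}$, where
\[
\phi\in H^{\sigma+1},\qquad\po\phi=0,\qquad\det(I+\nabla\phi)=1.
\]
The volume-preserving diffeomorphism $\psi=y+\phi$ commutes with translations along $\omega$. Hence $\zeta_n\circ\psi^{-1}$ is another solution of \eqref{L}, describing the same Eulerian solution. Its displacement $(\eta_n-\phi)\circ\psi^{-1}$ has zero mean, and at time $t_n$ it tends to zero in $H^{\sigma'+1}\subset X^1$. By Lemma \ref{std}(3), $\mathcal S$ is bounded for one description if and only if it is bounded for the other. We may therefore assume $\|\eta_n(t_n)\|_{X^1}\to0$ at any such sequence of times.

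\medskip\noindent\emph{Step 2. The initial layer.}
Relabel at $t=0$, and let $0<\theta<\sigma-3/2$. By \eqref{l1}, the modes $|k|>\Lambda$ contribute at most $C\Lambda^{-\theta}$ to $\D(\eta_n^L)+\N(\eta_n^L)$. The coefficients of $(u_n^L,h_n^L)$ are uniformly bounded. So on $[0,t_*]$, $t_*\le1$, the other modes contribute at most $\|\eta_n^0\|_{X^1}+C_\Lambda t_*^{1/2}$.

Choose $\Lambda$ large and then $t_*$ small. For large $n$, Proposition \ref{small} bounds $\mathcal S([0,t_*))$. In particular there are times $t_n\in[0,t_*)$ at which $\|(u_n,h_n)\|_\sigma$ is bounded. Taking $t_n$ as the initial time and relabelling again, we may assume
\[
\|(v_n^0,b_n^0)\|_\sigma\le R_1,\qquad\sup_n\|(\nabla\eta_n^0,h_n^0)\|_\sigma<\infty,\qquad\|\eta_n^0\|_{X^1}\to0.
\]
Let $\Pi$ be the projection onto the modes with $k\cdot\omega=0$. We have $\Pi h_n^0=0$, and the fields $h_n^0=b_n^0\circ\zeta_n^0$ are equicontinuous. Consequently
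\begin{equation}\label{Pib}
\|\Pi b_n^0\|_0\le\|b_n^0-h_n^0\|_0\to0.
\end{equation}

\medskip\noindent\emph{Step 3. The limit system.}
Let $T\ge1$ and $K>R_1$ be given. Let $T_n\le T$ be the largest time up to which $\|(v_n,b_n)\|_\sigma\le K$. By \eqref{en}, $v_n$ is bounded in $L^2(0,T_n;H^{\sigma+1})$. Write $\mathcal T_af=f(\cdot+a\omega)$ and $Z_n^\pm=\mathcal T_{\mp m_nt}(v_n\pm b_n)$. Then
\[
\partial_tZ_n^\pm+\PP\big(\mathcal T_{\mp2m_nt}Z_n^\mp\cdot\nabla Z_n^\pm\big)=\frac\mu2\Delta\big(Z_n^\pm+\mathcal T_{\mp2m_nt}Z_n^\mp\big).
\]
Extend $Z_n^\pm$ as a constant in time after $T_n$. It is bounded in $L^\infty H^\sigma$, and its time derivative is bounded in $L^\infty H^{\sigma-2}$. Thus $Z_n^\pm\to Z^\pm$ in $C([0,T];H^{\sigma'})$, and $T_n\to T'$. The Riemann--Lebesgue lemma shows that, on $(0,T')$,
\[
\partial_tZ^\pm+\PP(\Pi Z^\mp\cdot\nabla Z^\pm)=\frac\mu2\Delta(Z^\pm+\Pi Z^\mp).
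\]
Write $\Pi Z^\pm=\bar v\pm\bar b$. The field $\bar v$ is the limit of $\Pi v_n$, so it belongs to $L^2H^{\sigma+1}$. Applying $\Pi$ to the system gives $\bar b_t+\bar v\cdot\nabla\bar b=\bar b\cdot\nabla\bar v$. By \eqref{Pib}, $\bar b(0)=0$, so $\bar b\equiv0$. With $W^\pm=Z^\pm-\bar v$ the system becomes
\begin{equation}\label{limit}
\bar v_t+\PP(\bar v\cdot\nabla\bar v)=\mu\Delta\bar v,\qquad W^\pm_t+\PP(\bar v\cdot\nabla W^\pm)=\frac\mu2\Delta W^\pm.
\end{equation}
Parabolic regularity gives $W^\pm\in L^2H^{\sigma+1}$, which justifies the estimates below.

The lattice $\{k:k\cdot\omega=0\}$ has rank at most two. Mean-zero functions in the range of $\Pi$ therefore obey Ladyzhenskaya's inequality $\|f\|_{L^4}^2\le C_\omega\|f\|_0\|\nabla f\|_0$. The energy identity then bounds $\bar v$ in $L^4L^4$. We use in turn
\begin{align*}
\ddt\|\nabla\bar v\|_0^2+\mu\|\Delta\bar v\|_0^2&\le C\|\bar v\|_{L^4}^4\|\nabla\bar v\|_0^2,\\
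\ddt\|\bar v\|_\sigma^2+\mu\|\nabla\bar v\|_\sigma^2&\le C\|\bar v\|_{L^\infty}^2\|\bar v\|_\sigma^2,\\
\ddt\|W^\pm\|_\sigma^2+\frac\mu2\|\nabla W^\pm\|_\sigma^2&\le C\|\bar v\|_\sigma^2\|W^\pm\|_\sigma^2.
\end{align*}
Each inequality bounds the time integral of the coefficient in the next one. Hence
\begin{equation}\label{B}
\int_0^{T'}\|(Z^+,Z^-)\|_{\sigma+1}^2\dd t\le B^2,
\end{equation}
where $B$ depends on $R_1,\sigma,\mu,\omega$, but \emph{not on $T$ or $K$}.

\medskip\noindent\emph{Step 4. Global bounds.}
The modes $|k|>\Lambda$ of $v_n$ are small in $L^1(0,T_n;X^1)$ for large $\Lambda$, uniformly in $n$, because $v_n$ is bounded in $L^2H^{\sigma+1}$. The Fourier coefficients of $v_n$ and $b_n$ are bounded by $|\hat Z_n^+|+|\hat Z_n^-|$, and $Z_n^\pm$ converges in $C([0,T];X^0)$. So \eqref{B} gives
\[
\limsup_{n\to\infty}\int_0^{T_n}\big(\|\nabla v_n\|_{L^\infty}+\|b_n\|_{L^\infty}^2\big)\dd t\lesssim B\sqrt T+B^2.
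\]
Given a small $\ep>0$, we now choose $T=1+B^2/\ep^2$ and $K=2R_1\exp\big(C(B\sqrt T+B^2+1)\big)$, with $C$ large. For large $n$, \eqref{en} gives $\|(v_n,b_n)\|_\sigma\le K/2$ on $[0,T_n]$. Hence $T_n=T$. By Lemma \ref{std}(3), $\mathcal S([0,T])$ is bounded.

By \eqref{B} there is $t_1\in[0,T]$ with $\|(Z^+,Z^-)(t_1)\|_1\le\ep$. Thus $\|(v_n,b_n)(t_1)\|_1\le2\ep$ for large $n$. Relabel at $t_1$. The new flow maps at time $t_1$ tend to the identity in $C^1$, so
\[
\|\eta_n(t_1)\|_{X^1}\to0,\qquad\|(u_n,h_n)(t_1)\|_{X^{-1}}\lesssim\|(u_n,h_n)(t_1)\|_1\lesssim\ep,
\]
with absolute constants. If $\ep$ is a small multiple of $\ep_1$, then \eqref{l1} allows us to apply Proposition \ref{small} on $[t_1,\infty)$. The solutions are global and $\mathcal S([0,\infty))$ is bounded, as claimed.

\medskip\noindent\emph{Step 5. Completion of the proof.}
The energy $\|(u,h)\|_0^2=\|(v,b)\|_0^2$ is non-increasing, and its time integral is bounded by $\mathcal S$. This proves the second bound in \eqref{main}. Next, \eqref{en} and Lemma \ref{std}(3) give \eqref{main2}, and Lemma \ref{decay} gives \eqref{main3}.

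It remains to treat $u^0\in H^{\sigma-1}$. Keep $m$ and $\eta^0$ fixed, and replace $v^0=u^0\circ(\zeta^0)^{-1}$ by its Fourier truncations. The resulting data are regular and eventually satisfy $\mathcal I\le R+1$. We take $m_0$ and $C$ for this radius. The fields $b$ are bounded in $L^\infty H^\sigma$ by a constant times $m$. So by \eqref{diff} the Eulerian solutions converge in $C([0,T];L^2)$ for every $T$. By interpolation the velocities converge in $L^2(0,T;L^\infty)$, and the flows converge in $C([0,T];C^1)$. The limit solves \eqref{L} and satisfies \eqref{main} by lower semicontinuity. Uniqueness follows from \eqref{diff} and the uniqueness of the flow of a field in $L^1W^{1,\infty}$. \qed

\section{Proof of Theorem \ref{t2}}\label{s4}

We first prove the assertions on $\kappa$ and $\delta$. The definition of $\kappa$ gives
\[
|k|\,|\hat\eta^0|\le\kappa\big(|k|^{1+\theta}|\hat\eta^0|+|k|^{\theta-1}|\hat h^0|\big),
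\]
and the sum involving $u^0$ is $\lesssim\kappa\|u^0\|_{X^{\theta-1}}$. Hence $\delta\lesssim\kappa R$. The quotient defining $\kappa$ is at most $|k|^{-\theta}$, so $\kappa\to0$ for non-resonant $\omega$. Under \eqref{dio} it is $\lesssim|k|^{-\theta}\min\{1,|k|^{\tau+2}/m\}$, which gives the first bound in \eqref{kd}.

The numbers $k\cdot\omega$ with $|k|\le\Lambda$ include $0$ and are separated by $c_\omega(2\Lambda)^{-\tau}$. This gives R\"ussmann's estimate \cite{Ru}
\begin{equation}\label{Rus}
\sum_{0<|k|\le\Lambda}|k\cdot\omega|^{-2}\lesssim\Lambda^{2\tau}.
\end{equation}
Since $\delta\lesssim m^{-1}\sum_{k\neq0}|k|\,|k\cdot\omega|^{-1}(|\hat u^0|+|\hat h^0|)$, the Cauchy--Schwarz inequality on dyadic shells proves the second bound in \eqref{kd}.

Let $q^L=\Delta^{-1}\dv\dv(h^L\otimes h^L-u^L\otimes u^L)$. By Lemma \ref{linear},
\[
\D(\eta^L)\lesssim\delta,\qquad\N(\eta^L)+\U(\eta^L)\lesssim R,\qquad\|q^L\|_{L^1X^\theta}\lesssim\|(u^L,h^L)\|_{\tL^2X^\theta}^2\lesssim R^2.
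\]
Put $\eta^d=\eta-\eta^L$ and $u^d=\eta^d_t$. For a small $\ep\le\ep_1$, assume on $[0,T]$ that
\begin{equation}\label{boot}
\D R^3\le\ep,\qquad\N(\eta^d)\le1.
\end{equation}
This holds for small $T$ if $c<\ep$, and it implies $\N\lesssim R$. We have $\eta^d=\QQ\eta+\xi$, where $\xi$ solves the linear equation with zero data and force $\PP F$. Lemmas \ref{nonlin} and \ref{linear} give $\U\lesssim R$ and
\begin{equation}\label{Nd}
\N(\eta^d)+\U(\eta^d)\lesssim\D R^2,\qquad\|q-q^L\|_{L^1X^0}\lesssim\D R^3.
\end{equation}

To estimate $\D$ without Gronwall's inequality, we use $u^L=\eta^L_t$ and write $F=F_1+F_2+\partial_tF_3$, where
\begin{gather*}
F_1=\dv\big(\mu\nabla u^d\,G-\mu\nabla\eta^L\,G_t-(q-q^L)\tA\big),\\
F_2=-\tA\nabla q^L,\qquad F_3=\mu\dv(\nabla\eta^L\,G).
\end{gather*}
Since $\|G_t\|_{L^1X^0}\lesssim\N$, \eqref{prod} and \eqref{Nd} give
\[
\|F_1\|_{L^1X^{-1}}\lesssim\D^2R^3+\delta R,\qquad\|F_3\|_{\tL^\infty X^{-1}}\lesssim\delta\D.
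\]
The rows of $\tA$ are divergence-free. The first inequality in \eqref{min}, together with $\min\{|k|,|k-l|\}\le|k|^{1-\theta}|k-l|^\theta$, yields
\[
\|F_2\|_{L^1X^{\theta-1}}\lesssim\D\|q^L\|_{L^1X^\theta}\lesssim\D R^2.
\]
By \eqref{l2}, $F_2$ contributes at most $C\kappa\|F_2\|_{L^1X^{\theta-1}}$ to $\D(\xi)$. Altogether
\[
\D\le\D(\eta^L)+\D(\QQ\eta)+\D(\xi)\lesssim\delta R+(\D R^3+\kappa R^2+\delta)\D.
\]
For small $\ep$ and $c$ this gives $\D\lesssim\delta R$. Hence $\D R^3\lesssim c$ and, by \eqref{Nd}, $\N(\eta^d)\lesssim c$. If $c$ is small compared with $\ep$, both bounds in \eqref{boot} improve, so they hold on $[0,T^*)$.

By \eqref{BKM}, $T^*=\infty$. Estimate \eqref{err} follows from \eqref{Nd}. Proposition \ref{small}(2) and Step 5 above give \eqref{main} and \eqref{main2}. \qed

\section{Proof of Theorem \ref{t3}}\label{s5}

Fix $0<\theta<\min\{1/2,s-\tau-1\}$. For a diffeomorphism $\varphi$, let $\varphi^*g=(\nabla\varphi)^{-1}g\circ\varphi$ and $\varphi_*=(\varphi^{-1})^*$.

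\subsection{Straightening the magnetic field}

\begin{lem}\label{KAM}
Assume \eqref{dio}. Let $f\in H^s$ be divergence-free with zero mean, and let $\|f\|_s$ be small enough. There are smooth volume-preserving diffeomorphisms $\Phi_j=y+\phi_j$, with $\phi_j$ of zero mean, such that $f^{(j)}=(\Phi_j)_*\omega-\omega$ satisfies
\[
\|\phi_j\|_{X^{1+\theta}}+\|f^{(j)}\|_s\lesssim\|f\|_s,\qquad\|f^{(j)}-f\|_0\to0.
\]
\end{lem}

\begin{proof}
\emph{The iteration.} Let $N_j=2^j$, $w_j(k)=\max\{N_j,|k|\}^s$ and $|g|_j=\|w_j\hat g\|_{\ell^2}$. Start with $f_0=f$ and $\Phi_0=y$. Given a divergence-free, mean-zero field $f_j$, set
\[
a_j=|f_j|_j,\qquad d_j=N_j^{\tau+1-s}a_j.
\]
Write $f_j=f'+f''$, where $f'$ consists of the modes $|k|\le N_{j+1}$. Let $V=\po^{-1}f'$. This is a divergence-free trigonometric polynomial with zero mean. By \eqref{Rus} and $\|f_j\|_0\le N_j^{-s}a_j$,
\begin{equation}\label{V}
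N_j\|V\|_{X^0}\lesssim d_j.
\end{equation}
Let $\varphi_j^t$ be the flow of $V$, and $\varphi_j=\varphi_j^1$. Define
\[
\Phi_{j+1}=\Phi_j\circ\varphi_j,\qquad f_{j+1}=\varphi_j^*(\omega+f_j)-\omega,
\]
so that $\Phi_j^*(\omega+f)=\omega+f_j$ for all $j$. With $[V,g]=V\cdot\nabla g-g\cdot\nabla V$, we have
\[
\partial_t(\varphi_j^t)^*g=[V,(\varphi_j^t)^*g]=(\varphi_j^t)^*[V,g].
\]
For divergence-free $g$ the bracket is a curl. Hence $f_{j+1}$ is again divergence-free with zero mean. Since $[V,\omega]=-f'$, an integration by parts in $t$ gives
\begin{equation}\label{step}
f_{j+1}=\varphi_j^*f''+\int_0^1t\,(\varphi_j^t)^*[V,f']\dd t.
\end{equation}

\emph{Sobolev bounds.} For $|k-l|\le N_{j+1}$,
\[
w_{j+1}(k)\lesssim w_{j+1}(l),\qquad|w_{j+1}(k)-w_{j+1}(l)|\,|l|\lesssim N_jw_{j+1}(l).
\]
The operator $V\cdot\nabla$ is skew-symmetric. So the energy estimate for $\partial_tg=[V,g]$ and \eqref{V} give
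\begin{equation}\label{pull}
|(\varphi_j^t)^*g|_{j+1}\le e^{Cd_j}|g|_{j+1}\qquad(|t|\le1).
\end{equation}
The weights $w_j$ and $w_{j+1}$ agree on the spectrum of $f''$, so $|f''|_{j+1}\le a_j$. The spectrum of $[V,f']$ lies in $|k|\le4N_j$, so
\[
|[V,f']|_{j+1}\lesssim N_j^{s+1}\|V\|_{X^0}\|f_j\|_0\lesssim d_ja_j.
\]
By \eqref{step}, $a_{j+1}\le e^{Cd_j}a_j$. As $s>\tau+1+\theta$, induction shows that for small $a_0$,
\begin{equation}\label{sum}
a_j\le2a_0,\qquad\sum_jN_j^\theta d_j\lesssim a_0.
\end{equation}
Now $f-f^{(j)}=(\Phi_j)_*f_j=(\varphi_0)_*\cdots(\varphi_{j-1})_*f_j$. Apply \eqref{pull} with $t=-1$ to each factor, using $|\cdot|_i\le|\cdot|_{i+1}$. This gives $\|f-f^{(j)}\|_s\lesssim a_0$.

\emph{The bound in $X^{1+\theta}$.} The function $\phi(t)=\Phi_j\circ\varphi_j^t-y$ solves $\phi_t=V+V\cdot\nabla\phi$. In particular its mean stays zero. Put
\[
[\phi]_\rho=\sum_k\langle k\rangle^{1+\theta}e^{\rho|k|}|\hat\phi(k)|,\qquad\rho(t)=N_j^{-1}(1-t/2).
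\]
On the spectrum of $V$ we have $e^{\rho|k|}\le e^2$. Also $\langle k\rangle^{1+\theta}\lesssim\langle l\rangle^{1+\theta}+\langle k-l\rangle^{1+\theta}$. Therefore
\[
\ddt[\phi]_\rho\le\Big(C\|V\|_{X^0}-\frac1{2N_j}\Big)\big[\,|\nabla|\phi\,\big]_\rho+C\|V\|_{X^{1+\theta}}\big(1+[\phi]_\rho\big).
\]
This computation is made on Galerkin approximations, and its integrated form passes to the limit by Fatou's lemma. By \eqref{V} and \eqref{sum}, the first term on the right is non-positive, and $\|V\|_{X^{1+\theta}}\lesssim N_j^\theta d_j$. Thus
\[
1+[\phi_{j+1}]_{1/N_{j+1}}\le e^{CN_j^\theta d_j}\big(1+[\phi_j]_{1/N_j}\big),
\]
and \eqref{sum} gives $\|\phi_j\|_{X^{1+\theta}}\lesssim a_0$. Finally,
\[
\|f-f^{(j)}\|_0\le\|\nabla\Phi_j\|_{L^\infty}\|f_j\|_0\lesssim N_j^{-s}a_0\to0.\qedhere
\]
\end{proof}

\subsection{Global existence}

Under either condition in \eqref{cond3}, Lemma \ref{KAM} applies to $f=b^0/m$. Let $(v_j,b_j)$ be the solution of \eqref{E} with data $(v^0,mf^{(j)})$. These data satisfy \eqref{frozen} with $\zeta^0=\Phi_j$. The Lagrangian data
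\[
\eta^0=\phi_j,\qquad u^0=v^0\circ\Phi_j,\qquad h^0=mf^{(j)}\circ\Phi_j
\]
are regular, with $\sigma=s$. The maps $\Phi_j$ preserve volume and are uniformly Lipschitz, and $H^1\subset X^{\theta-1}$. Hence, uniformly in $j$,
\[
\|\eta^0\|_{X^{1+\theta}}+\|(u^0,h^0)\|_{X^{\theta-1}}\lesssim\|v^0\|_1+(1+m^{-1})\|b^0\|_s.
\]
In the first case of \eqref{cond3}, take $R=C(1+\|v^0\|_1+\|b^0\|_s)$ and $\gamma=5(\tau+2)/\theta$. By \eqref{kd} and $\delta\lesssim\kappa R$, condition \eqref{cond} holds if $C_0$ is large. Section \ref{s4} then gives a global solution with $\D\le\ep_1$ and $\N\lesssim R$. In the second case, \eqref{l1} and Proposition \ref{small}(1) give a global solution with $\D+\N\le2\ep_1$.

In both cases \eqref{BKM} and \eqref{en} yield, with $C$ independent of $j$,
\begin{gather*}
\int_0^\infty\big(\|\nabla v_j\|_{L^\infty}+\|b_j\|_{L^\infty}^2\big)\dd t\le C,\\
\sup_{t\ge0}\|(v_j,b_j)\|_s^2+\int_0^\infty\|\nabla v_j\|_s^2\dd t\le C\|(v^0,b^0)\|_s^2.
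\end{gather*}
Since $mf^{(j)}\to b^0$ in $L^2$, \eqref{diff} shows that $(v_j,b_j)$ converges in $L^2$, locally uniformly on $[0,T^*)$, to the maximal solution with data $(v^0,b^0)$. That solution inherits the above bounds, so it is global. Lemma \ref{decay} gives the decay. \qed

\section{Proof of Theorem \ref{t4}}\label{s6}

The positive assertions follow from Theorem \ref{t3}, since almost every $\omega$ satisfies \eqref{dio} for all $\tau>2$. For the negative ones we may assume $s\ge3$, and we use a conserved quantity.

\begin{lem}\label{obs}
Let $(v,b)$ be a smooth solution of \eqref{E} with $b^0=mf$. Suppose that $\omega+f$ equals a constant vector $\omega^*$ on a measurable set $U$ which is invariant under translations along $\omega^*$. Then
\[
\|b(t)\|_0\ge m|\omega^*-\omega|\,|U|^{1/2}
\]
as long as the solution exists.
\end{lem}

\begin{proof}
Let $\Psi_t$ be the flow of $v$ with $\Psi_0=x$. Then $M(t)\circ\Psi_t=\nabla\Psi_t\,M^0$. On $U$ this reads
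\[
b(t)\circ\Psi_t=m(\omega^*-\omega)+m\,\omega^*\cdot\nabla(\Psi_t-x).
\]
The last term has zero integral over $U$, because $\Psi_t-x$ is periodic and $U$ is invariant. Integrate over $U$ and apply the Cauchy--Schwarz inequality.
\end{proof}

It suffices to find smooth, divergence-free, mean-zero fields $f$, arbitrarily small in $H^s$, for which Lemma \ref{obs} applies with $\omega^*\ne\omega$ and $|U|>0$. Fix a smooth $2\pi$-periodic function $\chi$ with zero mean, equal to $1$ on $[-\pi/2,\pi/2]$.

\medskip\noindent\emph{Resonant directions.}
If $k\cdot\omega=0$ with $k\ne0$, take $f=e\chi(k\cdot x)$ with a small nonzero vector $e\perp k$. Then $U=\{\chi(k\cdot x)=1\}$ and $\omega^*=\omega+e$ have the required properties.

\medskip
From now on $\omega$ is non-resonant. Given linearly independent frequencies $k,l$, let $k^*,l^*$ be the dual basis of their span, and set
\[
f=-(l\cdot\omega)\,l^*\chi(k\cdot x)-(k\cdot\omega)\,k^*\chi(l\cdot x).
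\]
This field is divergence-free. On $U=\{\chi(k\cdot x)=\chi(l\cdot x)=1\}$, which has measure at least $1/4$, the field $\omega+f$ equals a constant $\omega^*$ orthogonal to $k$ and $l$. So $U$ is invariant along $\omega^*$, and $\omega^*\ne\omega$. Since $|k^*|=|l|/|k\times l|$ and $|l^*|=|k|/|k\times l|$,
\begin{equation}\label{size}
\|f\|_s\lesssim\frac{|l\cdot\omega|\,|k|^{s+1}+|k\cdot\omega|\,|l|^{s+1}}{|k\times l|}.
\end{equation}
Let $\ep>0$ be small. We choose $k$ and $l$ so that $\|f\|_s\le C\ep$.

\medskip\noindent\emph{Non-Diophantine directions.}
For every $n$ there is $k\ne0$ with $|k\cdot\omega|\le|k|^{-n}$. Choose an index $i$ with $k_i\ne0$, and put $\Lambda=|k|^{s+1}/\ep$. The pigeonhole principle gives $l\ne0$ with $l_i=0$, $|l|\lesssim\Lambda$ and $|l\cdot\omega|\lesssim\Lambda^{-1}$. Then $k$ and $l$ are independent, so $|k\times l|\ge1$, and
\[
\|f\|_s\lesssim\ep+\ep^{-s-1}|k|^{(s+1)^2-n}.
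\]
As $|k|\ge2\pi$, the last term is at most $\ep$ for large $n$. This proves (1).

\medskip\noindent\emph{Almost every direction, $s=3$.}
We use the following case of \cite[Theorem 1.1]{KSW}. For almost every $\vartheta\in\mathbb R^2$, the trajectory
\[
t\mapsto\big\{\big(e^{2t}(n_1+\vartheta_1n_2+\vartheta_2n_3),\,e^{-t}n_2,\,e^{-t}n_3\big):n\in\mathbb Z^3\big\}
\]
equidistributes in the space of unimodular lattices as $t\to\infty$. In particular it returns to every neighbourhood of $\mathbb Z^3$ at arbitrarily large times.

Apply this to $\vartheta=(\omega_2/\omega_1,\omega_3/\omega_1)$. For some $\Lambda=e^t\ge1$, the lattice contains vectors within distance $\ep$ of $e_2$ and of $e_3$. Multiplying the corresponding integer vectors by $2\pi$ gives frequencies $k,l$ with
\[
|k|+|l|\le C_\omega\Lambda,\qquad|k\cdot\omega|+|l\cdot\omega|\lesssim\ep\Lambda^{-2},\qquad|k\times l|\ge|k_2l_3-k_3l_2|\ge\Lambda^2.
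\]
By \eqref{size}, $\|f\|_3\le C_\omega'\ep$. Thus asymptotic stability fails in $H^3$, and therefore in $H^s$ for every $s\le3$. This proves (2). \qed

\end{document}
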